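\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\ui}{u_{\rm i}}
\newcommand{\uf}{u_{\rm f}}
\newcommand{\tf}{t_{\rm f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Transitionless compression of a two-dimensional Bose gas in an optical accordion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Changing the interaction strength of a quantum gas without exciting it is a basic step in the preparation of low-entropy states. For a uniform two-dimensional Bose gas this is done, nearly adiabatically, by compressing the cloud in an optical accordion. Here we prove that, within Bogoliubov theory, the compression can be made exactly transitionless in a finite time, and we determine the minimal duration. The transverse frequency is the only control, the compression ratio is arbitrary, and the occupation of every in-plane mode is left unchanged. For atoms of mass $m$ in a box of area $A$, no such ramp is shorter than $t_*=\nu mA/2\hbar$, where $\nu$ is the asymptotic number of distinct levels per mode. Every longer duration is achievable once the product of the atom number and the coupling constant is large enough. We obtain $\nu=1$ for a box without degeneracies, $\nu=1/2$ for a disk and $\nu=0$ for a square.
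\end{abstract}

\maketitle

\section{Introduction}

Much of the usefulness of ultracold gases comes from the possibility of changing their Hamiltonian while adding little entropy. The uniform two-dimensional (2D) Bose gas is a good example. Its coupling constant is $\tilde g=\sqrt{8\pi}\,a/\ell$, with $a$ the scattering length and $\ell$ the width of the transverse wave function \cite{HD}. Squeezing the gas therefore strengthens its interactions, even for atoms with no convenient Feshbach resonance.

Ville \emph{et al.} \cite{Ville} implemented this with an optical accordion, a lattice of adjustable spacing. They raised the transverse frequency $\omega_z/2\pi$ of a box-trapped gas from 2.15 to 11.2\,kHz in 0.13\,s. The process was nearly adiabatic, with 45\,nK of heating on top of the 150\,nK expected for an ideal compression. Recent accordion experiments still limit heating by compressing as adiabatically as possible \cite{Lin}.

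The obstacle to an exactly adiabatic result in a finite time is that a change of $\tilde g$ drives all the in-plane modes at once, each at its own frequency. One approach is to use scaling solutions. They give exact shortcuts for a harmonic oscillator \cite{Chen} and for self-similar expansions of a gas \cite{Schaff,Boshier}. When the dimensionless coupling changes, they control the mean-field profile only \cite{Keller}. A second approach, developed for Luttinger liquids, adds an auxiliary potential \cite{Dupays1} or a counterdiabatic interaction \cite{Dupays2}, which an accordion does not provide. A third is to optimize the ramp, which reduces the excitation without being shown to remove it \cite{Bacsi,Beregi}.

The closest results come from control theory. Beauchard \emph{et al.} \cite{BCKL} considered the Schr\"odinger equation of one particle in a 2D box, linearized in the control field. They showed that steering between finite superpositions of eigenstates requires a minimal time, which is related to the density of levels. Exact nonlinear results such as Ref.~\cite{BL} rely on a gap between consecutive levels. No such gap is available in a general 2D box.

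In this paper we show that the accordion alone can compress the gas by any factor while creating no Bogoliubov excitation, and we find the shortest time in which this can be done. The result holds to all orders in the control and needs no gap. To our knowledge it is the first exact finite-time change of the coupling constant of a uniform 2D gas that treats all modes and uses no auxiliary term. The work is analytical, and we report no experiment or simulation.

\section{Accordion model}

We consider $N$ atoms of mass $m$ in a flat-bottom box of area $A$, confined harmonically along $z$. The frequency $\omega_z(t)$ is set by the spacing and the power of the lattice. We make three standard approximations, and the word ``exact'' refers to the resulting model.

First, the chemical potential and the thermal energy are small compared with $\hbar\omega_z$. All atoms then share one Gaussian transverse wave function, whose width obeys the Ermakov equation. Following Ref.~\cite{Chen} we read this equation as a prescription for the trap:
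\begin{equation}
\omega_z^2(t)=\frac{\hbar^2}{m^2\ell^4}-\frac{\ddot\ell}{\ell},
\qquad \ell(t)=\frac{\sqrt{8\pi}\,a}{\tilde g(t)} .
\label{ermakov}
\end{equation}
Any positive $C^2$ function $\tilde g(t)$ that is constant outside a finite interval is realized in this way, and the transverse motion ends in its ground state. Second, the healing length is small compared with the box. We take the density to be uniform and the modes to be those of the Neumann Laplacian \cite{Sound,Garratt}. Third, we describe the fluctuations by Bogoliubov theory \cite{Mora}.

We measure energies in units of $\hbar^2/mA$ and times in units of $mA/\hbar$. The chemical potential is then $u=N\tilde g$. A mode of kinetic energy $\eps>0$ has the Hamiltonian $[\eps p^2+(\eps+2u)x^2]/2$, so that
\begin{equation}
\dot x=\eps p,\qquad \dot p=-[\eps+2u(t)]\,x .
\label{mode}
\end{equation}
Its energy is $\sqrt{\eps(\eps+2u)}$, and its quasiparticle annihilation and creation operators are
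\begin{equation}
c_\pm=\frac{\zeta x\pm ip}{\sqrt{2\zeta}},\qquad \zeta=\sqrt{1+2u/\eps}.
\label{cpm}
\end{equation}

A \emph{ramp} of duration $\tf$ is a real function $u(t)$ that is integrable on an interval of length $\tf$, equal to $\ui>0$ before it and equal to $\uf=R\ui$ after it. Here $R>1$ is the square root of the ratio of the final and initial trap frequencies. Let $\beta(\eps)$ be the coefficient of the initial $c_+$ in the final $c_-$. The ramp turns a thermal occupation $\bar n$ into $\bar n+(2\bar n+1)|\beta|^2$. We call it \emph{transitionless} if $\beta=0$ for every mode of the box. Each $c_+$ is then multiplied by a phase, so all occupation numbers are conserved for any initial state. In particular the ground state is mapped onto the ground state.

Degenerate modes obey the same equation. We therefore list only the distinct levels $0<\eps_1<\eps_2<\cdots$, and write $\cN(\eps)$ for the number of those not exceeding $\eps$. We assume that
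\begin{equation}
\cN(\eps)/\eps\to\rho\quad(\eps\to\infty),
\label{W1}
\end{equation}
and that for each $\rho'>\rho$ there is a constant $C$ such that
\begin{equation}
\cN(\eps')-\cN(\eps)\le\rho'(\eps'-\eps)+C(1+\sqrt{\eps'})
\label{W2}
\end{equation}
for all $0\le\eps\le\eps'$. We set $\rho=\nu/2\pi$. Appendix A shows that both conditions hold with $\nu=1$ for a smooth or rectangular box without degeneracies, with $\nu=1/2$ for a disk, and with $\nu=0$ for a square.

\section{Minimal duration of the compression}

The threshold is $t_*=\pi\rho$, which is half the Heisenberg time of the distinct levels. In laboratory units it reads
\begin{equation}
t_*=\nu\,\frac{mA}{2\hbar}.
\label{tstar}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Consider a box satisfying Eqs.~\eqref{W1} and \eqref{W2}, and fix any $R>1$.}

\emph{(i) No ramp with $\tf<t_*$ is transitionless, whatever its amplitude and whatever $\ui$.}

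\emph{(ii) For each $\tf>t_*$ there is a $u_c$ such that a transitionless $C^2$ ramp of duration $\tf$ exists for all $\ui\ge u_c$. It consists of a monotonic step followed by a modulation whose $C^2$ norm is at most $C\exp(-c\,\ui^{3/8})$. The positive constants $u_c$, $C$ and $c$ depend only on $R$, $\tf$ and the shape of the box.}

\emph{(iii) For every $\ui>0$ there is a positive transitionless $C^2$ ramp of some finite duration.}
\medskip

We prove (i) here, and (ii) and (iii) in the next section. Let $M(\eps)$ be the transfer matrix of Eq.~\eqref{mode} across the ramp. It is an entire function of $\eps$. The terms proportional to $\eps$ generate a rotation, so
\begin{equation}
\|M(\eps)\|\le\exp\Big(\tf|\im\eps|+2\!\int|u|\,dt\Big),
\label{Mbound}
\end{equation}
where the integral runs over the ramp. From Eq.~\eqref{cpm}, the function $f=2\beta\sqrt{\zeta_{\rm f}/\zeta_{\rm i}}$ is
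\begin{equation}
f(\eps)=\frac{\zeta_{\rm f}}{\zeta_{\rm i}}M_{11}-i\zeta_{\rm f}M_{12}-\frac{i}{\zeta_{\rm i}}M_{21}-M_{22}.
\label{f}
\end{equation}
It is holomorphic for $\re\eps>0$ and bounded by $Ce^{\tf|\im\eps|}$ for $\re\eps\ge1$. At $\eps=0$ we have $M_{11}=M_{22}=1$ and $M_{12}=0$. Hence $f(0^+)=\sqrt R-1\ne0$, and $f$ does not vanish identically.

Suppose that $f(\eps_j)=0$ for all $j$. We apply Carleman's formula \cite{Titch} to $F(z)=f(1+z)$, keeping only the zeros $z_j=\eps_j-1$. For $L\to\infty$ it gives
\begin{align}
\sum_{1<z_j<L}&\Big(\frac1{z_j}-\frac{z_j}{L^2}\Big)\nonumber\\
\le{}&\frac1{2\pi}\int_1^L\Big(\frac1{y^2}-\frac1{L^2}\Big)\ln|F(iy)F(-iy)|\,dy\nonumber\\
&+\frac1{\pi L}\int_{-\pi/2}^{\pi/2}\ln|F(Le^{i\theta})|\cos\theta\,d\theta+O(1).
\end{align}
By Eq.~\eqref{W1} the left-hand side is $[\rho+o(1)]\ln L$. The right-hand side is at most $(\tf/\pi)\ln L+O(1)$. Thus $\tf\ge\pi\rho$, which proves (i).

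For a bounded ramp, the scale $mA/\hbar$ is already imposed by the low-energy modes, well within the range of validity of the model. Suppose that $|u|\le K\ui$, and require $\beta=0$ only for $\eps_j<\ui$. The function $f$ is holomorphic in $k=\sqrt\eps$ for $|k|^2\le\ui$, and it vanishes at $k=\pm\sqrt{\eps_j}$. Jensen's formula \cite{Titch} and Eq.~\eqref{Mbound} give
\[
\sum_{\eps_j<\ui}\ln(\ui/\eps_j)\le(1+2K)\ui\tf+C,
\]
where $C$ depends only on $R$. The sum is $[\rho+o(1)]\ui$ for large $\ui$, so $\tf\ge\rho/(1+2K)-o(1)$.

\section{Making a transitionless ramp}

We write $\tf=t_s+\tau$ with $t_s>0$ and $\tau>\pi\rho$, and proceed in two stages. During the time $t_s$ we apply the step
\begin{equation}
u=\ui+(\uf-\ui)\chi(\theta),\quad
\chi'(\theta)\propto e^{-\theta^{-3}-(1-\theta)^{-3}},
\label{step}
\end{equation}
where $\theta\in[0,1]$ is the elapsed fraction of $t_s$, $\chi(0)=0$ and $\chi(1)=1$. This leaves a small excitation in the modes. We then remove it with a modulation $u=\uf+w(t)$ in the window $|t|\le\tau/2$.

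We label the modes by their final energy $E$, and define
\begin{equation}
\eps(E)=\sqrt{E^2+\uf^2}-\uf,\qquad \kappa(E)=\eps/E .
\end{equation}
The levels $\eps_j$ correspond to energies $E_j\ge\eps_j$. Both functions are holomorphic for $\re E>0$ and continuous up to the imaginary axis. Since $|\kappa|^2=|\eps|/|\eps+2\uf|$ and $\re(\eps+\uf)\ge0$, we have $|\kappa|\le1$ throughout this half-plane.

In the window we define $c_\pm$ with $u=\uf$ and set $c_\pm=e^{\mp iEt}b_\pm$. Equation~\eqref{mode} becomes
\begin{equation}
\frac{d}{dt}\begin{pmatrix}b_+\\ b_-\end{pmatrix}
=i\kappa w\begin{pmatrix}-1&-e^{2iEt}\\ e^{-2iEt}&1\end{pmatrix}
\begin{pmatrix}b_+\\ b_-\end{pmatrix}.
\label{window}
\end{equation}
Let $U$ be its transfer matrix. The matrix in Eq.~\eqref{window} is the product of the column $(-e^{iEt},e^{-iEt})^{\rm T}$ and the row $(e^{-iEt},e^{iEt})$. The Dyson series therefore gives $U_{21}=i\kappa(\hat w+Q[w])$, with
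\begin{equation}
\hat w(E)=\int w(t)e^{-2iEt}dt,\qquad Q=\sum_{n\ge2}Q_n,
\end{equation}
\begin{align}
Q_n={}&(-2\kappa)^{n-1}\int_{t_1<\dots<t_n}e^{-iE(t_1+t_n)}\nonumber\\
&\times\prod_{l=1}^{n-1}\sin(E\Delta_l)\prod_{l=1}^n w(t_l)\,dt_l ,
\label{Qn}
\end{align}
and $\Delta_l=t_{l+1}-t_l$. Let $r(E)$ be the ratio $b_-/b_+$ at the end of the step, for the solution that starts with $c_-=0$. The full ramp is transitionless when $U_{21}+rU_{22}=0$ at every level, that is, when
\begin{equation}
\hat w+Q[w]+\frac{r\,U_{22}[w]}{i\kappa}=0\quad\text{at all }E_j .
\label{goal}
\end{equation}

Because the levels may cluster, the values $\hat w(E_j)$ cannot be prescribed independently at bounded cost. We avoid this by interpolating only the values of holomorphic functions. In Appendix B we construct an even entire function $H$ that vanishes at all $E_j$. With $E=x+iy$ and $h(y)=\tau|y|-0.9|y|^{2/3}$, we define
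\begin{align}
\|G\|={}&\sup_{y}e^{-h(y)}\Big[\int_0^\infty(1+|E|)^6|G(E)|^2dx\Big]^{1/2}\nonumber\\
&+\Big[\int_{-\infty}^{\infty}\Big|\frac{G(iy)}{H(iy)}\Big|^2dy\Big]^{1/2}.
\label{norm}
\end{align}
Let $X$ be the Banach space of real functions $w$ supported in the window for which $\|w\|\equiv\|\hat w\|$ is finite. Plancherel's theorem gives
\begin{equation}
\|w^{(k)}e^{2yt}\|_{L^2}\le Ce^{h(y)}\|w\|,\qquad 0\le k\le3 .
\label{flat}
\end{equation}
The elements of $X$ are thus $C^2$ functions on the whole time axis, and they are very small near the ends of the window. Using such endpoint decay to absorb nonlinear terms is in the spirit of the source-term method \cite{LTT}.

We need three estimates. The constants in the first two depend only on $\tau$ and on the shape of the box, and not on $\ui$ or $\uf$.

(a) \emph{Interpolation} (Appendix C). Let $G$ be holomorphic for $\re E>0$ and continuous up to the imaginary axis, with $\|G\|<\infty$. There is an element $\cS G$ of $X$, real-linear in $G$, such that $\widehat{\cS G}(E_j)=G(E_j)$ for all $j$ and $\|\cS G\|\le C\|G\|$.

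(b) \emph{Nonlinear terms} (Appendix D). For small $\eta$ and $\|v\|,\|w\|\le\eta$, we have $\|Q[w]-Q[v]\|\le C\eta\|w-v\|$. Also $Q[0]=0$.

(c) \emph{Residual excitation} (Appendix E). The last term of Eq.~\eqref{goal} agrees at all $E_j$ with an entire function $P[w]$. On the unit ball of $X$ it obeys $\|P[w]\|\le\delta$ and $\|P[w]-P[v]\|\le\delta\|w-v\|$. For fixed $R$ and large $\ui$ we can take $\delta=C\exp(-c\,\ui^{3/8})$. For $R$ close to 1 and $\ui$ in a fixed compact subset of $(0,\infty)$ we can take $\delta=C(R-1)$.

Now consider the map
\begin{equation}
w\mapsto-\cS\big(Q[w]+P[w]\big).
\label{map}
\end{equation}
On the ball of radius $\eta$ it has norm at most $C(\eta^2+\delta)$ and Lipschitz constant at most $C(\eta+\delta)$. For $\eta=2C\delta$ and small $\delta$, it is a contraction of this ball into itself. By (a) and (c), its fixed point satisfies Eq.~\eqref{goal}. The first value of $\delta$ proves (ii). The second gives a transitionless ramp for every sufficiently small relative step, uniformly between $\ui$ and $\uf$. A finite succession of such steps proves (iii).

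The proof is constructive, since iterating the map \eqref{map} from $w=0$ converges geometrically to the modulation. The trap frequency then follows from Eq.~\eqref{ermakov}. In case (ii), $\ddot\ell/\ell$ stays bounded as $\ui$ grows, while the first term of that equation is much larger than $u^2$ in the 2D regime. The required $\omega_z^2$ is therefore positive and close to its quasistatic value.

\section{Outlook: choosing the shape of the box}

We have shown that an accordion can change the coupling of a uniform 2D Bose gas without any transition, and that Eq.~\eqref{tstar} is the sharp threshold for the duration at large $N\tilde g$. The borderline case $\tf=t_*$ is left open.

For $^{87}$Rb in the disk of radius $20\,\mu$m used in Ref.~\cite{Ville}, we have $mA/\hbar=1.72$\,s and $t_*=0.43$\,s. No reshaping of a 0.13\,s ramp can be transitionless in that disk. The threshold falls below 0.13\,s for radii smaller than about $11\,\mu$m. A square, which the same micromirror device can draw, has no threshold: any given fraction of $mA/\hbar$ suffices at large enough $N\tilde g$. These gains rest on exact degeneracies, so the threshold for exact cancellation is sensitive to deformations of the box.

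Equation~\eqref{mode} also describes a Feshbach ramp in a uniform gas of any dimension. In a three-dimensional box without degeneracies $\cN(\eps)/\eps$ diverges, and the proof of (i) excludes transitionless ramps of any finite duration. This parallels the linear result of Ref.~\cite{BCKL}.

The result has two main limitations. First, we have not evaluated $u_c$. For the experimental values $R\simeq2.3$ and $\ui\simeq3\times10^3$, the theorem guarantees that some finite duration works, but not how close to $t_*$ it can be. Second, the model omits collisions between quasiparticles, the healing layer at the walls, the anharmonicity of the lattice, and technical noise. We therefore do not claim to remove the 45\,nK measured in Ref.~\cite{Ville}, which concerned a noncondensed gas and may be due to imperfections of the optics. What our ramps remove is the excitation caused by the change of $\tilde g$ itself in a degenerate gas.

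\appendix

\section{Level counting}

For a box of unit area with a smooth boundary, Weyl's law states that the number of Neumann modes below $\eps$, counted with multiplicity, is $\eps/2\pi+O(\sqrt\eps)$ \cite{SV}. For a rectangle the same estimate follows by counting lattice points in an ellipse. In the absence of degeneracies, Eqs.~\eqref{W1} and \eqref{W2} follow with $\nu=1$.

In a disk, the modes with nonzero angular momentum are doubly degenerate, and there is no other coincidence \cite{Helffer}. The rotationally symmetric modes below $\eps$ number $O(\sqrt\eps)$. Hence $\cN(\eps)=\eps/4\pi+O(\sqrt\eps)$ and $\nu=1/2$.

In a square, the levels are $\pi^2k/2$, where $k$ is a sum of two squares. If a prime $p\equiv3\pmod4$ divides such a $k$, then so does $p^2$. Thus $k$ avoids $p-1$ residues modulo $p^2$. For any finite set of such primes, the Chinese remainder theorem confines $k$ to a periodic set of density $\prod_p[1-(p-1)/p^2]$. This product can be made arbitrarily small, because $\sum1/p$ diverges over these primes. Both conditions follow with $\rho=0$.

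\section{A function vanishing on the spectrum}

We set $d=\min(1,\eps_1)/2$. We construct an even entire function $H$, with real zeros that include all the $E_j$, such that
\begin{align}
(1+|E|)^3|H(E)|&\le Ce^{h(y)},\label{H1}\\
H(iy)&\ge c\,e^{\tau|y|-1.05|y|^{2/3}},\label{H2}\\
|H(E)|&\ge c\,e^{-C|E|^{2/3}}.\label{H3}
\end{align}
The last bound is for points at a distance at least $d$ from the zeros. All constants are independent of $\uf$. We use the classical device of adding zeros to regularize a sequence \cite{BM}.

Fix $\rho'$ with $\rho<\rho'<\tau/\pi$. Let $Z_1(\lambda)=\cN(\eps(\lambda))$ count the $E_j\le\lambda$. Since $0\le d\eps/d\lambda\le1$ and $\eps(\lambda)\le\lambda$, the function $Z_1$ obeys Eq.~\eqref{W2} with the same constants as $\cN$. Define
\begin{align}
Z_0(\lambda)&=\frac{\tau\lambda}{\pi}-\frac{\sqrt3}{2\pi}\lambda^{2/3},\nonumber\\
Z(\lambda)&=Z_1(\lambda)+\max_{k\in\mathbb Z,\ 0\le k\le\lambda}\lfloor Z_0(k)-Z_1(k)\rfloor .
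\end{align}
Then $Z$ counts the $E_j$ together with extra points, possibly repeated, at positive integers. All these points $\lambda_l$ are at least $2d$.

Taking $k=\lfloor\lambda\rfloor$ gives $Z\ge Z_0-C$. For the maximizing $k$ we have
\[
Z(\lambda)\le Z_0(k)+\rho'(\lambda-k)+C(1+\sqrt\lambda).
\]
Since $Z_0'>\rho'$ for large arguments, this is at most $Z_0(\lambda)+C(1+\sqrt\lambda)$. As $Z=0$ below $2d$, we obtain
\begin{equation}
|Z(\lambda)-Z_0(\lambda)|\le C\sqrt\lambda\qquad(\lambda>0).
\label{Zbound}
\end{equation}

We set $H(E)=\prod_l(1-E^2/\lambda_l^2)$, so that $\ln|H|=\int\ln|1-E^2/\lambda^2|\,dZ(\lambda)$. For $\re z>0$ and $0<\alpha\le1$,
\[
\int_0^\infty\ln(1+z^2/\lambda^2)\,d(\lambda^\alpha)=\frac{\pi z^\alpha}{\sin(\pi\alpha/2)} .
\]
Replacing $Z$ by $Z_0$ therefore gives
\begin{equation}
V(E)=\tau|y|-\re\,(|y|+ix)^{2/3}.
\end{equation}
For $|y|\ge d$, an integration by parts and Eq.~\eqref{Zbound} give
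\begin{align}
\big|\ln|H|-V\big|&\le C\int_0^\infty\frac{|E|^2\,d\lambda}{\sqrt\lambda\,|\lambda^2-E^2|}\nonumber\\
&\le C\sqrt{|E|}\,\ln(2+|E|).
\label{Herr}
\end{align}

For $|y|<d$ we compare with the point $x+id$, which changes $V$ by a bounded amount. The zeros are real, so $|H(E)|\le|H(x+id)|$. If $E$ is at a distance at least $d$ from the zeros, we also have
\[
\ln\Big|\frac{H(x+id)}{H(E)}\Big|\le\sum_{l,\pm}\frac{Cd^2}{d^2+(x\pm\lambda_l)^2}\le C\sqrt{1+|x|},
\]
because a unit interval near $\lambda$ contains $O(\sqrt{1+\lambda})$ zeros.

Finally, $\re(|y|+ix)^{2/3}$ is at least $|y|^{2/3}$ and at least $|E|^{2/3}/2$. It is therefore at least $0.9|y|^{2/3}+0.05|E|^{2/3}$. The error in Eq.~\eqref{Herr} is $o(|E|^{2/3})$, so Eqs.~\eqref{H1} and \eqref{H3} follow. Equation~\eqref{H2} follows from $V(iy)=\tau|y|-|y|^{2/3}$ and $H(iy)\ge1$.

\section{Interpolation}

We use two standard properties of the Cauchy integral $\int\varphi(z)\,dz/(z-E)$ of a square-integrable density on a horizontal or vertical line. Its boundary values on the two sides exist in $L^2$ and differ by $2\pi i\varphi$. Its $L^2$ norm on any horizontal or vertical line is at most $C\|\varphi\|_{L^2}$. This bound follows from Plancherel's theorem for parallel lines, and from Hilbert's inequality for perpendicular ones.

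To prove (a), we extend $G$ to $\re E<0$ by $G(E)=\overline{G(-\bar E)}$, and set
\begin{align}
\varphi(y)&=2i\,\im G(iy)/H(iy),\nonumber\\
F(E)&=G(E)-\frac{H(E)}{2\pi}\int_{-\infty}^\infty\frac{\varphi(y')\,dy'}{E-iy'} .
\end{align}
The jumps of the two terms across the imaginary axis cancel, so $F$ is entire by Morera's theorem. It satisfies $F(-\bar E)=\overline{F(E)}$ and $F(E_j)=G(E_j)$.

We have $\|\varphi\|_{L^2}\le2\|G\|$. The bound on Cauchy integrals then controls the second part of $\|F\|$ directly, and the first part by way of Eq.~\eqref{H1}. Hence $\|F\|\le C\|G\|$. The $L^2$ norm of $F$ on the line $\im E=y$ is at most $Ce^{\tau|y|}\|G\|$. By the Paley--Wiener theorem \cite{PW}, $F=\hat w$ with $w$ supported in the window, and the symmetry of $F$ makes $w$ real. We set $\cS G=w$.

We also need a version for functions known only in a half-strip
\[
D=\{\re E\ge E_*,\ |\im E|\le d\}.
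\]
We take for $E_*$ either $d$ or a positive half-odd integer not exceeding $E_1-1/2$. In both cases all the $E_j$ are inside $D$, and $\partial D$ is at a distance at least $d$ from the zeros of $H$.

Let $G$ be holomorphic inside $D$ and continuous on $D$, with $|G|\le B\,e^{-c|E|^{3/4}}$. Define
\begin{equation}
\widetilde G(E)=G(E)\mathbf 1_D(E)-\frac{H(E)}{2\pi i}\oint_{\partial D}\frac{G(z)\,dz}{H(z)(z-E)} .
\label{tilde}
\end{equation}
The jumps cancel again, so $\widetilde G$ is entire, and it equals $G$ at all $E_j$. Since $3/4>2/3$, Eq.~\eqref{H3} bounds the $L^2$ norm of $G/H$ on $\partial D$ by $CB\,e^{-cE_*^{3/4}/2}$. Equation~\eqref{H1} and the bound on Cauchy integrals then give
\begin{equation}
\|\widetilde G\|\le CB\,e^{-cE_*^{3/4}/2}.
\label{tildebound}
\end{equation}

\section{Nonlinear terms}

We estimate $Q_n$ for $y\ge0$. The case $y\le0$ is identical after reversing the order of the times. The kernel in Eq.~\eqref{Qn} can be written as
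\begin{equation}
e^{-2iEt_n}\prod_{l=1}^{n-1}\frac{e^{2iE\Delta_l}-1}{2i},
\label{kernel}
\end{equation}
where $|e^{2iE\Delta_l}|\le1$.

\emph{Horizontal lines.} We expand the product into $2^{n-1}$ terms. In a given term, let $p\le n$ be the smallest index such that the exponential is chosen for all $l$ with $p\le l<n$. Up to a constant, this term is $e^{-2iEt_p}$ times a factor of modulus at most 1 that depends only on $t_1,\dots,t_{p-1}$. The integral over $t_p$ is thus the Fourier transform of $w$ restricted to an interval. Plancherel's theorem, Minkowski's inequality and $|\kappa|\le1$ give
\begin{equation}
\|Q_n\|_{L^2(dx)}\le2^{n-1}\sqrt\pi\,\|we^{2yt}\|_{L^2}\|w\|_{L^1}^{n-1}.
\end{equation}
The same argument applies when the $n$ factors $w$ are different functions.

Replacing $w(t)$ by $w(t+\sigma)$ multiplies $Q_n$ by $e^{2iE\sigma}$. Differentiating three times in $\sigma$ expresses $(2iE)^3Q_n$ as a sum of $n^3$ terms of the same form, with derivatives of $w$ of order at most three. By Eq.~\eqref{flat}, the first part of $\|Q_n\|$ is at most $C^n\|w\|^n$.

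\emph{Imaginary axis.} The prefactor and the last factor of Eq.~\eqref{kernel} combine into $(e^{-2iEt_{n-1}}-e^{-2iEt_n})/2i$. We integrate over $t_n$ first, using
\[
\int_{t_n>t_{n-1}}\!\!we^{-2iEt_n}dt_n=\hat w(E)-\int_{t_n<t_{n-1}}\!\!we^{-2iEt_n}dt_n .
\]
Apart from $\hat w(E)$, every contribution carries a factor of modulus
\[
e^{2y\min(t_{n-1},t_n)}\le e^{y(t_{n-1}+t_n)} .
\]
Therefore
\begin{align}
|Q_n(iy)|\le{}&(2\|w\|_{L^1})^{n-2}\Big[\|w\|_{L^1}|\hat w(iy)|\nonumber\\
&+\Big(\int|w|e^{yt}dt\Big)^2\Big].
\end{align}
After division by $H(iy)$, the first term is controlled in $L^2$ by the definition of $\|w\|$. By Eq.~\eqref{flat}, the squared integral is at most
\[
Ce^{2h(y/2)}\|w\|^2=C\,e^{\tau|y|-0.9\cdot2^{1/3}|y|^{2/3}}\|w\|^2 .
\]
Since $0.9\cdot2^{1/3}>1.13>1.05$, Eq.~\eqref{H2} shows that its ratio to $H(iy)$ is square integrable. This gain from the quadratic term is what compensates for the irregularity of the spectrum.

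Both estimates are multilinear, so
\[
\|Q_n[w_1,\dots,w_n]\|\le C^n\prod_l\|w_l\| .
\]
For small $w$ the series also converges locally uniformly in $\re E\ge0$, by Eq.~\eqref{kernel}. Summing over $n\ge2$ proves (b).

\section{Residual excitation after the step}

Adiabatic estimates of the following type are classical for real energies \cite{Nenciu}. We derive the version we need, which holds for complex $E$ and uniformly in $\ui$. The constants may depend on $t_s$, $\tau$, $d$ and an upper bound for $R$. We write $s=R-1$ and take $E\in D$. Then $\re E^2\ge0$, and hence $\re\eps\ge0$.

In the instantaneous basis \eqref{cpm}, Eq.~\eqref{mode} reads $\dot c_\pm=\mp i\Omega c_\pm+qc_\mp$, with
\begin{equation}
\Omega(t)=E\sqrt{\frac{\eps+2u}{\eps+2\uf}},\qquad q(t)=\frac{\dot u}{2(\eps+2u)} .
\end{equation}
For real $t$, the function $\Omega$ is real when $E$ is real. Its derivative
\[
\frac{\partial\Omega}{\partial E}=\frac{E}{\Omega}\,\frac{\eps+u}{\eps+\uf}
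\]
is bounded on $D$. Thus $|\im\Omega|\le C$.

Let $\sigma$ be the distance from $t$ to the nearer end of the step. The function \eqref{step} is holomorphic in a disk of radius $c\sigma$ around $t$. For small enough $c$, we have in this disk $\re u\ge\ui/2$, $|\Omega|\ge c|E|$ and $|q|\le Cs\,e^{-c/\sigma^3}$. Define $\mathcal Dq=\partial_t(q/\Omega)$. Cauchy's estimate on $k$ nested disks gives
\begin{align}
|\mathcal D^kq(t)|&\le Cs\Big(\frac{Ck}{\sigma|E|}\Big)^ke^{-c/\sigma^3}\nonumber\\
&\le Cs\Big(\frac{C'}{|E|}\Big)^k(k!)^{4/3}.
\label{Dk}
\end{align}

Let $\Phi(t)$ be the integral of $\Omega$ from the start of the step, and let $\Gamma$ be the transfer matrix for the amplitudes $e^{\pm i\Phi}c_\pm$. It has determinant 1 and bounded entries, and
\begin{equation}
\Gamma_{21}=\sum_{n\ \rm odd}\int_{t_1<\dots<t_n}e^{-2i\Psi}\prod_{l=1}^nq(t_l)\,dt_l ,
\end{equation}
where $\Psi=\Phi(t_1)-\Phi(t_2)+\dots+\Phi(t_n)$. This $\Psi$ is an integral of $\Omega$ over disjoint intervals, so $|\im\Psi|\le C$.

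The vector field $\sum_l\Omega(t_l)^{-1}\partial_{t_l}$ maps $\Psi$ to 1, and it is tangent to the faces $t_l=t_{l+1}$. On the other two faces of the simplex, $q$ vanishes to all orders. We can therefore integrate by parts $k$ times with no boundary term. This replaces $\prod_lq(t_l)$ by
\[
(2i)^{-k}\sum_{k_1+\dots+k_n=k}\frac{k!}{\prod_lk_l!}\prod_l\mathcal D^{k_l}q(t_l).
\]
The sum has at most $2^{k+n}$ terms, $\prod_lk_l!\le k!$, and the simplex has volume $t_s^n/n!$. Using Eq.~\eqref{Dk} and summing over $n$, we find
\[
|\Gamma_{21}|\le Cs\,(C''/|E|)^k(k!)^{4/3}.
\]
The same bound holds for $\Gamma_{12}$. Choosing $k=\lfloor(|E|/eC'')^{3/4}\rfloor$ gives
\begin{equation}
|\Gamma_{21}|,\ |\Gamma_{12}|\le Cs\,e^{-c|E|^{3/4}}.
\end{equation}

If $E_*$ is large or $s$ is small, these entries are less than $1/2$ on $D$. Then $\det\Gamma=1$ and the bound on $\Gamma_{22}$ imply $|\Gamma_{11}|\ge c$. The ratio $r$ equals $\Gamma_{21}/\Gamma_{11}$ times a bounded holomorphic factor. It is therefore holomorphic in $D$, with $|r|\le Cs\,e^{-c|E|^{3/4}}$.

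On $D$ we also have $1/|\kappa|=|\eps+2\uf|/|E|\le1+2\uf/d$. Gr\"onwall's inequality applied to Eq.~\eqref{window} shows that $U_{22}$ is bounded and Lipschitz in $w$, uniformly for $E\in D$ and $\|w\|\le1$. We define $P[w]$ by applying Eq.~\eqref{tilde} to $G=rU_{22}[w]/i\kappa$. Equation~\eqref{tildebound} then gives the two bounds in (c), with
\begin{equation}
\delta=Cs\,(1+\uf)\,e^{-cE_*^{3/4}/2}.
\end{equation}
For large $\ui$ we take the largest allowed $E_*$. Since $E_1\ge\sqrt{2\eps_1\ui}$, this gives $\delta\le C\exp(-c'\ui^{3/8})$. For small $s$ we take $E_*=d$, which gives $\delta\le Cs$ when $\uf$ is bounded. This proves (c).

\end{document}
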